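# Fast diffusion under the Ricci flow: the optimal Aronson–Bénilan range and a curvature-free Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Zhu proved a differential Harnack inequality for bounded positive solutions of $u_t=\Delta u^p+Ru$, $1-\frac1n<p<1$, on Ricci flows with bounded nonnegative curvature operator. Their inequality has an error term proportional to $\sup R$. We remove this term throughout their range of exponents. We also prove an Aronson–Bénilan estimate in the optimal range $1-\frac2n<p<1$, with the optimal leading constant and an error involving only the traceless Ricci tensor. Both results hold for all positive solutions. Finally, we show that for $n\ge6$ no curvature-free estimate of this form holds in the whole optimal range.

## 1. Results

Let $(M^n,g(t))$, $n\ge2$, $0\le t\le T_0$, be a complete connected Ricci flow with bounded curvature and nonnegative curvature operator. Let $u$ be a smooth positive solution on $M\times(0,T_0]$ of
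$$u_t=\Delta u^p+Ru,\qquad 0<p<1. \tag{1.1}$$
Put
$$m=1-p,\qquad w=\frac pm\,u^{-m},\qquad a=mw=pu^{p-1},$$
$$Z=\Delta w-R,\qquad X=\frac{|\nabla w|^2}{a},\qquad Y=X+\frac Ra,\qquad G=Z-\frac Y2 .$$
In terms of $v=-w$, the Harnack quantities of Cao and Zhu are
$$F_b=\frac{|\nabla v|^2}{v}-b\frac{v_t}{v}-(b-1)\frac Rv=-bm\Big(Z-\frac{b-1}{b}Y\Big).$$
Thus $F_2=-2mG$. Since $Y\ge0$, an upper bound for $Z$ gives a lower bound for every $F_b$ with $b\geq1$.

### Previous results

On $\mathbb R^n$, Aronson and Bénilan [1] proved for $p>1-\frac2n$ that
$$\Delta w\le\frac\kappa t,\qquad \kappa=\frac{n}{2-nm}.$$
Lu, Ni, Vázquez and Villani [16] proved this on closed manifolds with $\mathrm{Rc}\ge0$. They also obtained local estimates depending on $\sup w$.

Under the Ricci flow, estimates independent of $R_{\max}=\sup R$ are known for $p=1$ (X. Cao and Hamilton [10]) and for $p>1$ (H.-D. Cao and Zhu [8]). For $p<1$, the best result I know is [9, Theorem 1.1]. It states that if $1-\frac1n<p<1$ and $u$ is bounded, then
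$$G\le\frac{\kappa'}t+\max\Big\{\frac14+\frac{m\kappa'}2,\ m\kappa'\Big\}R_{\max},\qquad \kappa'=\frac n{1-nm}. \tag{1.2}$$
Its proof uses $\sup w<\infty$, which is a positive lower bound for $u$. The other fast diffusion estimates in [9] require $b>1$ and smaller ranges of $p$. The later work I know concerns the porous medium equation [2, 19] or fixed metrics [18].

### New results

No boundedness or growth condition on $u$ is assumed below. We write $\mathrm{Rc}^\circ=\mathrm{Rc}-\frac Rng$.

**Theorem 1 (optimal range and constant).** *Let $1-\frac2n<p<1$ and $E=\sup|\mathrm{Rc}^\circ|$. Then*
$$\Delta w-R\le\frac\kappa t+\min\Big\{\sqrt{\frac\kappa2}\,E,\ \frac{E^2t}6\Big\}.$$
*In particular, on surfaces $\Delta w-R\le\frac1{pt}$ for every $0<p<1$. The constant $\kappa$ and the threshold $1-\frac2n$ are optimal, even for the smaller quantities $Z-\theta Y$ with $0\le\theta<1$.*

Note that $\kappa<\kappa'/2$ in the range of (1.2). The proof also gives (1.2), with the same constants, for all positive solutions (Remark 3.3).

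**Theorem 2 (removal of the curvature term).** *Let $1-\frac1n<p<1$. There is $C=C(n,p)$ such that*
$$\frac{|\nabla v|^2}{v}-2\frac{v_t}{v}-\frac Rv+\frac Ct\ge0\qquad\text{on }M\times(0,T_0].$$

Consequently $F_2\ge0$ for ancient solutions, provided the curvature is bounded on compact time intervals. Theorem 2 can be written as $w_t+\frac12|\nabla w|^2\le\frac12R+\frac{C}{2t}w$. Integrating along curves $\gamma$ from $(x_1,t_1)$ to $(x_2,t_2)$, with $t_1<t_2$, gives
$$w(x_2,t_2)\le\Big(\frac{t_2}{t_1}\Big)^{C/2}\Big(w(x_1,t_1)+\frac12\inf_\gamma\int_{t_1}^{t_2}(|\dot\gamma|^2+R)\,dt\Big).$$
Unlike the corresponding inequalities in [9], this involves none of $R_{\max}$, $\sup w$ and $\inf w$.

**Theorem 3 (a curvature term is needed near the critical exponent).** *Let $k\ge1$ be an integer with*
$$\max\Big\{\frac n2,\ 2k+1\Big\}<\frac1{1-p}<\frac{n+k}2 .$$
*Consider the Ricci flow on the product of $\mathbb R^{n-3k}$ with $k$ three-dimensional Bryant solitons. For every $\theta\in[0,1)$ and $\Lambda>0$, some bounded positive solution of (1.1) on $M\times[0,\infty)$ violates $Z-\theta Y\le\Lambda/t$. In particular, this happens whenever $n\ge6$ and $1-\frac2n<p<1-\frac2{n+1}$.*

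I do not determine the best constant in Theorem 2, nor, for $n\geq 3$, the exact range of $p$ in which it holds.

The proofs of Theorems 1 and 2 use the sign of the curvature only through $\mathrm{Rc}\ge0$ and Hamilton's inequality [13]:
$$\mathcal H(W):=R_t+2\nabla R\cdot W+2\,\mathrm{Rc}(W,W)\ge-\frac Rt\qquad\text{for all vectors }W. \tag{1.3}$$
By Brendle [6], both theorems therefore hold if $M\times\mathbb R^2$ merely has nonnegative isotropic curvature.

### Method

Theorem 1 follows from a maximum principle whose barrier is built from the solution itself.

The obstacle to Theorem 2 is a term $+mRG$ in the evolution of $G$, which has the favourable sign only for $p\geq1$. We write $R=\Delta w-Z$ and integrate by parts. This requires cutoff functions and volume bounds independent of the size of the curvature. We obtain them from a variant of Perelman's $\mathcal F$-monotonicity [17] for a conjugate heat equation with large diffusivity, together with Bamler's variance estimate [4]. We also use Gross's variable-exponent method [12]. For integral Aronson–Bénilan estimates in Euclidean space, see [5].

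## 2. Evolution equations

Let
$$\mathcal P=\partial_t-a\Delta+2p\nabla w\cdot\nabla,\qquad A=\nabla^2w-\mathrm{Rc},\qquad \mathcal H=\mathcal H(\nabla w).$$
Then $\operatorname{tr}A=Z$. Equation (1.1) becomes $w_t=aZ-|\nabla w|^2$, so
$$\partial_t\log a=m(Z-X),\qquad \mathcal P\log a=m(pX-R). \tag{2.1}$$
The following identities are a rearrangement of [8, Proposition 2.2].

**Lemma 2.1.**
$$\begin{aligned}
\mathcal PZ&=-\mathcal H-2|A|^2-2A\cdot\mathrm{Rc}+mZ(Z+R),\\
\mathcal PG&=-\tfrac12(1+a^{-1})\mathcal H-|A|^2+mZ^2+m(R-X)G .
\end{aligned}$$

*Proof.* We have $Z_t=\Delta w_t+2\mathrm{Rc}\cdot\nabla^2w-R_t$. Bochner's formula gives
$$\Delta w_t=a\Delta Z+2m\nabla w\cdot\nabla Z+mZ(Z+R)-2|\nabla^2w|^2-2\nabla w\cdot\nabla(Z+R)-2\mathrm{Rc}(\nabla w,\nabla w).$$
This proves the first identity.

Put $\mathcal P'=\partial_t-a\Delta+2\nabla w\cdot\nabla$. Bochner's formula and $R_t=\Delta R+2|\mathrm{Rc}|^2$ give
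$$\begin{aligned}
\mathcal P'|\nabla w|^2&=2(1-a)\mathrm{Rc}(\nabla w,\nabla w)-2a\nabla w\cdot\nabla R-2a|\nabla^2w|^2+2maXZ,\\
\mathcal P'R&=(1-a)R_t+2a|\mathrm{Rc}|^2+2\nabla w\cdot\nabla R .
\end{aligned}$$
Their sum equals $\mathcal P'(aY)=a\mathcal PY+ma(X-R)Y$. Hence
$$\mathcal PY=(a^{-1}-1)\mathcal H-2|A|^2-4A\cdot\mathrm{Rc}+2mXZ+m(R-X)Y,$$
and the second identity follows. ∎

## 3. Proof of Theorem 1

In Lemmas 3.1 and 3.2 we assume $0<m<2/n$, and constants may depend on the flow and the solution.

Fix $o\in M$ and $K$ with $\mathrm{Rc}\le Kg$. The function $\sigma=e^{2Kt}d_t(o,\cdot)^2$ satisfies
$$\sigma_t\ge0,\qquad|\nabla\sigma|^2=4e^{2Kt}\sigma,\qquad\Delta\sigma\le2ne^{2Kt}.$$
At cut points we use Calabi's smooth upper support functions. They satisfy the same relations, with an arbitrarily small loss in the last one. This loss does not affect the arguments below.

The first lemma is an analogue of the Herrero–Pierre lower bound for $u$ [14].

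**Lemma 3.1.** *For each $t_1>0$ there is $C$ such that $a\le C(1+\sigma)$ on $M\times[t_1,T_0]$.*

*Proof.* Let $\gamma=p/m$, $s=t-t_1/2$ and $U=u^p$. Then $U_t\ge a\Delta U$ and $a=pU^{-1/\gamma}$. On $\{\sigma\ge1,\ s\ge0\}$ put $\underline U=(\varepsilon s/\sigma)^\gamma$. For $s>0$,
$$\underline U_t\le\frac\gamma s\,\underline U,\qquad \Delta\underline U\ge\Big(\frac4m-2n\Big)\frac\gamma\sigma\,\underline U>0 .$$
Choose $\varepsilon>0$ so small that $\varepsilon<p(4/m-2n)$ and $\underline U\le U$ on $\{\sigma=1\}$.

Suppose $U-\underline U$ is negative somewhere. Since $\underline U$ vanishes at $s=0$ and at infinity, $U-\underline U$ has a negative minimum at a point with $s>0$ and $\sigma>1$. There $a>p\sigma/(\varepsilon s)$, so
$$\frac\gamma s\,\underline U\ge U_t\ge a\Delta\underline U>\frac\gamma s\,\underline U.$$
This is impossible. Thus $a\le p\sigma/(\varepsilon s)$ on $\{\sigma\ge1\}$. The remaining region is compact. ∎

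**Lemma 3.2.** *Let $c_0>0$, and let $Q$ be smooth on $M\times(0,T_0]$. If $\mathcal PQ\le-c_0Q^2-2Q/t$ wherever $Q>0$, then $Q\le0$.*

*Proof.* Fix $t_1>0$. For $\rho\ge1$, on $\{\sigma<\rho^2,\ t>t_1\}$ define
$$\eta=1-\frac\sigma{\rho^2},\qquad B=\frac a{\rho^2\eta^2},\qquad\Psi=Le^{R_{\max}t}\Big(\frac a{\rho^2}\Big)^p\eta^{-2}.$$
With constants independent of $\rho$ and $L$,
$$\mathcal P(-2\log\eta)\ge-CB-C\sqrt{BX},\qquad a|\nabla\log\Psi|^2\le\big(pm\sqrt X+C\sqrt B\big)^2 .$$
By (2.1),
$$\frac{\mathcal P\Psi}\Psi=\mathcal P\log\Psi-a|\nabla\log\Psi|^2\ge mp^3X-C\sqrt{BX}-CB\ge-C'B .$$
Lemma 3.1 gives $a/\rho^2\le C$, so $B\le C\Psi/L$. We can therefore fix $L$, independently of $\rho$, so that $\mathcal P\Psi\ge-c_0\Psi^2$.

The function $y=t_1/(c_0t(t-t_1))$ solves $y'=-c_0y^2-2y/t$. The difference $Q-y-\Psi$ tends to $-\infty$ at the parabolic boundary. At a positive maximum we would have
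$$0\le\mathcal P(Q-y-\Psi)\le-c_0(Q^2-y^2-\Psi^2)-\frac2t(Q-y)<0 .$$
Hence $Q\le y+\Psi$. At a fixed point, let $\rho\to\infty$ and then $t_1\to0$. ∎

*Proof of Theorem 1.* Separating trace and traceless parts gives
$$-2|A|^2-2A\cdot\mathrm{Rc}=-\frac2nZ(Z+R)-2\Big|A^\circ+\frac12\mathrm{Rc}^\circ\Big|^2+\frac12|\mathrm{Rc}^\circ|^2 .$$
Since $1/\kappa=2/n-m$, Lemma 2.1 and (1.3) yield
$$\mathcal PZ\le-\frac{Z^2}\kappa-\frac R\kappa\Big(Z-\frac\kappa t\Big)+\frac{E^2}2 .$$
Both $\Theta=\sqrt{\kappa/2}\,E$ and $\Theta=E^2t/6$ satisfy
$$\Theta'+\frac{2\Theta}t+\frac{\Theta^2}\kappa\ge \frac{E^2}2.$$
For either choice, $Q=Z-\kappa/t-\Theta$ satisfies $\mathcal PQ\le-Q^2/\kappa-2Q/t$ wherever $Q>0$. Lemma 3.2 proves the estimate.

For optimality, consider the solutions on $\mathbb R^n$ given by
$$w=\frac{z(t)}{2n}|x|^2+c(t),\qquad z'=\Big(m-\frac2n\Big)z^2,\qquad c'=mzc,\qquad z,c>0 .$$
They have $Z=z(t)$, and $Y=0$ at the origin. If $m<2/n$, take $z=\kappa/t$. If $m\ge2/n$, then $z(1)$ can be arbitrarily large and the solution still exists on $[0,1]$. ∎

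**Remark 3.3.** Let $m<1/n$. Where $G\ge\kappa'/t$, Lemma 2.1 and $Z^2\ge G^2+GY$ give
$$\mathcal PG\le-\frac{G^2}{\kappa'}+R_{\max}\Big(\frac1{2t}+mG\Big).$$
Hence $G$ minus the right side of (1.2) satisfies the hypothesis of Lemma 3.2 with $c_0=1/\kappa'$. So (1.2) holds for all positive solutions.

## 4. Cutoff functions and volumes

In Sections 4 and 5 we work with a complete Ricci flow on $[-T,0]$, where $T\ge2$. We assume that the curvature and all its derivatives are bounded, and that
$$\mathrm{Rc}\ge0,\qquad\mathcal H(W)\ge-R/T\quad\text{for all }W. \tag{4.1}$$
The constants in our estimates will not depend on the curvature bounds.

Fix $x_0\in M$ and $\lambda\ge1$. **In these two sections, distances, volumes, norms and differential operators refer to $\bar g=g/\lambda$. The function $R$ remains the scalar curvature of $g$.** With $\Sigma=\mathrm{Rc}/\lambda$ we have
$$\partial_t\bar g=-2\Sigma,\qquad\operatorname{tr}\Sigma=R,\qquad\operatorname{div}\Sigma=\tfrac12dR,\qquad\partial_t\,dV=-R\,dV,$$
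$$R_t=\lambda^{-1}\Delta R+2|\Sigma|^2,\qquad\mathcal H(W)=R_t+2\nabla R\cdot W+2\lambda\Sigma(W,W).$$

Choose a smooth function $\chi$ on $M$ such that:

- $\chi=d_0(x_0,\cdot)^2$ near $x_0$, and $\chi>0$ away from $x_0$;
- $\chi$ is comparable to $d_0(x_0,\cdot)$ outside a compact set;
- every derivative of $\chi$ of positive order is bounded.

Such a function is obtained by mollifying the distance in exponential coordinates; see [13].

**Lemma 4.1.** *Let $\tau_0\in(0,1)$ be sufficiently small, and put $\tau=\tau_0-t$. There exist a locally Lipschitz function $D\ge0$ on $M\times[-T,0]$, points $z_t$ with $z_0=x_0$, and a $C^1$ function $\mathcal N(\tau)$, with the following properties. Here $C=C(n)$.*

*(a) $|\sqrt D-d_t(z_t,\cdot)|\le C\sqrt\tau$ and $|\nabla D|^2\le4D$. Moreover, $D_t\ge\Delta D-C$ weakly.*

*(b) $C^{-1}e^{\mathcal N}\le|B_t(z_t,\sqrt\tau)|\le Ce^{\mathcal N}$.*

*(c) $\mathcal N'\le C/\tau$, and $\mathcal N(\tau')-\mathcal N(\tau)\le n\log(\tau'/\tau)+C$ for $\tau'\ge\tau$.*

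*(d) At each time, every compactly supported Lipschitz probability density $\rho$ satisfies*
$$\int\rho\log\rho+\mathcal N\le\tau\int\frac{|\nabla\rho|^2}\rho+C\int\Big(1+\frac D\tau\Big)\rho .$$

*Proof.* Let $h=e^{-f}$ be the probability density solving
$$h_\tau=\Delta h-Rh,\qquad h|_{t=0}=\text{const}\cdot e^{-\chi/\tau_0}.$$
To construct it, note that $he^{\chi/\tau_0}$ solves a linear parabolic equation with constant initial data, whose coefficients are bounded with all their derivatives. The bounded solution of that equation has a positive lower bound and bounded derivatives. Thus $h$ decays exponentially and the derivatives of $f$ are bounded. This justifies the integrations by parts below.

Write $\langle\phi\rangle=\int\phi h\,dV$. Then
$$\frac d{d\tau}\langle\phi\rangle=\langle\phi_\tau+\Delta\phi\rangle,\qquad\langle\Delta\phi\rangle=\langle\nabla f\cdot\nabla\phi\rangle,\qquad f_\tau=\Delta f-|\nabla f|^2+R .$$
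Define
$$\mathcal N=\langle f\rangle,\qquad I=\big\langle|\nabla f|^2+(2-\lambda^{-1})R\big\rangle,\qquad D(x,t)=\langle d_t(x,\cdot)^2\rangle .$$
By Laplace's method, $\tau_0I(\tau_0)\to2n$ and $D(x_0,0)/\tau_0\to n/2$ as $\tau_0\to0$. Take $\tau_0$ so small that both quantities are at most $6n$.

*Proof of (c).* We have
$$\mathcal N'=\langle\Delta f+R\rangle=\langle|\nabla f|^2+R\rangle,\qquad\text{so}\qquad 0\le\mathcal N'\le I\le2\mathcal N'.$$
Put $P=\langle\Sigma(\nabla f,\nabla f)\rangle$ and $Q=\langle\nabla R\cdot\nabla f\rangle$. Bochner's formula and integration by parts give
$$\frac d{d\tau}\langle|\nabla f|^2\rangle=-2\langle|\nabla^2f|^2\rangle-2(\lambda+1)P+2Q,\qquad\frac d{d\tau}\langle R\rangle=Q-\langle R_t\rangle,$$
$$\langle R_t\rangle=\lambda^{-1}Q+2\langle|\Sigma|^2\rangle,\qquad\langle\Sigma\cdot\nabla^2f\rangle=P-\tfrac12Q .$$
Combining these four identities, and then using (4.1), we obtain
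$$I'=-2\big\langle|\nabla^2f+\Sigma|^2\big\rangle-(1-\lambda^{-1})\big\langle\mathcal H(-\nabla f)\big\rangle\le-\frac2n(\mathcal N')^2+\frac IT . \tag{4.2}$$
Let $J=\tau I$. Since $\tau\le2T$, we get $\tau J'\le3J-J^2/(2n)$. Hence $J\le6n$, which proves the first assertion. Next, (4.2) gives
$$J'\le2\mathcal N'-\frac{2\tau}n(\mathcal N')^2+\frac{6n}T\le-2\mathcal N'+\frac{2n}\tau+\frac{6n}T .$$
Integrating and using $0\le J\le6n$ proves the second assertion.

*Proof of (a).* We use Bamler's inequality [4, §3],
$$(\partial_t-\Delta_x-\Delta_y)\,d_t(x,y)^2\ge-C, \tag{4.3}$$
and recall its proof, which does not need compactness. Off the diagonal and the cut locus, let $\gamma$ be the minimizing geodesic from $x$ to $y$, with parallel orthonormal normal fields $e_i$. The second variation formula for the fields $\cos(\pi s/2d)e_i$ and $\sin(\pi s/2d)e_i$ gives
$$(\Delta_x+\Delta_y)d\le\frac{(n-1)\pi^2}{4d}-\int_\gamma\mathrm{Rc}(\dot\gamma,\dot\gamma)\le\frac{(n-1)\pi^2}{4d}+\partial_td .$$
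The last step uses $\lambda\ge1$ and $\mathrm{Rc}\ge0$. This proves (4.3) at such points. Since $d_t^2$ is locally semiconcave in space and locally Lipschitz in time, (4.3) holds in the sense of distributions.

Integrating (4.3) against $h(y,t)$ gives $D_t\ge\Delta D-C$. Integrating once more gives
$$\langle D\rangle\le\langle D\rangle|_{t=0}+C|t|\le 4D(x_0,0)+C|t|\le C\tau.$$
Choose $z_t$ with $D(z_t,t)\le C\tau$, taking $z_0=x_0$. The other assertions of (a) follow from the triangle inequality in $L^2(h\,dV)$.

*Proof of (b) and (d).* Fix a time, and let $P_s$ be the heat semigroup of the fixed metric $\bar g(t)$. Let $\rho$ be either $h$ or a density as in (d).

Because $\mathrm{Rc}\ge0$, the Fisher information $\int|\nabla P_s\rho|^2/P_s\rho$ is nonincreasing in $s$. It is also the rate of decrease of $\int P_s\rho\log P_s\rho$; see [3]. Therefore
$$\int\rho\log\rho\le\tau\int\frac{|\nabla\rho|^2}\rho+\int P_\tau\rho\log P_\tau\rho .$$
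By Li and Yau [15], the kernel of $P_\tau$ with pole $y$ is at most $C/|B(y,\sqrt\tau)|$. By convexity of $s\log s$, the last integral is thus at most
$$C-\int\rho(y)\log|B(y,\sqrt\tau)|\,dV(y).$$
The Bishop–Gromov inequality gives
$$|B(z_t,\sqrt\tau)|\le\big(1+d(z_t,y)/\sqrt\tau\big)^n|B(y,\sqrt\tau)|.$$
Using (a), we obtain (d) with $\log|B(z_t,\sqrt\tau)|$ in place of $\mathcal N$.

Taking $\rho=h$ gives $\log|B(z_t,\sqrt\tau)|\le\mathcal N+C$. Conversely, Jensen's inequality, (a) and Bishop–Gromov give
$$\mathcal N\le\frac{\langle D\rangle}\tau+\log\int e^{-D/\tau}\le C+\log|B(z_t,\sqrt\tau)| .$$
This proves (b), and hence (d). ∎

## 5. Proof of Theorem 2

The main point is that an upper bound for $G$ improves after a fixed time.

**Proposition 5.1.** *Let $0<m<1/n$. There is $T=T(n,p)$ with the following property. Suppose the flow is as in Section 4, and $u$ is a smooth positive solution of (1.1) with $G\le1$ on $M\times[-T,0]$. Then $G(\cdot,0)\le3/4$.*

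*Proof of Theorem 2 from the proposition.* By Theorem 1, $\Lambda=\max\{T,\sup tG\}$ is finite. Parabolic rescaling of the flow, with the values of $u$ unchanged, preserves (1.1), (1.3) and $tG$.

Given any point of $M\times(0,T_0]$, rescale so that its time is $\Lambda+T$. On $[\Lambda,\Lambda+T]$ we have $G\le1$ and (4.1). Shi's estimates bound the derivatives of the curvature there. The proposition gives $tG\le\frac34(\Lambda+T)$ at the chosen point. Taking the supremum yields $\Lambda\le3T$. Hence $F_2\ge-6mT/t$. ∎

*Proof of Proposition 5.1.* Suppose $G(x_0,0)>3/4$. The constants $c,C>0$ below depend only on $n$ and $p$. In particular, they are independent of $T$ and $\tau_0$.

Put $c_0=\frac1n-m>0$. Lemma 2.1 and (4.1) give
$$\mathcal PG\le\frac1{2T}\Big(R+\frac Ra\Big)-c_0Z^2+m(R-X)G . \tag{5.1}$$
Let $a_0=a(x_0,0)$, and use Section 4 with $\lambda=\max\{1,a_0\}$. The scalar functions $X,Y,Z,G$ keep their original meaning. Let $\alpha=a/\lambda$, and let $V$ be the $g$-gradient of $w$. In the metric $\bar g$,
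$$|V|^2=\alpha X,\qquad\nabla\alpha=mV,\qquad\operatorname{div}V=Z+R, \tag{5.2}$$
$$\mathcal P\phi=\phi_t-\operatorname{div}(\alpha\nabla\phi)+(2-m)V\cdot\nabla\phi . \tag{5.3}$$

Steps 1 and 2 show that, shortly before time $0$, we have $G>1/2$ and $\alpha\asymp1$ on a set of definite volume. Step 3 shows that this is impossible for large $T$.

### Step 1. Localization

Let $L=32/c_0$, and assume $T\ge\max\{L,1/m\}$. Define
$$\ell=\log\frac a{a_0},\qquad S=G-\frac12-\frac{\ell^2}{L^2}-\mu\chi,\qquad\Omega=\{S>0\}.$$
Here $\mu>0$ is chosen so small that $\mu|\mathcal P\chi|\le(1+Y)/L$ wherever $|\ell|\le L$. This is possible because $\chi$ has bounded derivatives. The number $\mu$ may depend on the flow, but it enters no later constant.

The set $\Omega$ is relatively compact, and $S(x_0,0)>1/4$. On $\Omega$,
$$S\le\tfrac12,\qquad \tfrac12<G\le1,\qquad|\ell|\le L,\qquad Z\ge\tfrac12(1+Y).$$
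By (2.1), on $\Omega$ we also have
$$\mathcal P\Big(-\frac{\ell^2}{L^2}\Big)=-\frac{2m\ell}{L^2}(pX-R)+\frac{2m^2}{L^2}X\le\frac{R+2Y}L .$$
Together with (5.1), this gives
$$\mathcal PS\le-\frac{c_0}4(1+Y)^2+\frac4L(1+Y)+2R\le-\frac{c_0}8(1+Y)^2+2R\qquad\text{on }\Omega. \tag{5.4}$$

Suppose first that $a_0e^L\le c_0/8$. Since $R\le aY$, (5.4) gives $\mathcal PS\le-c_0/8$ on $\Omega$. As $T>4/c_0$, the maximum principle forces $S(\cdot,0)\le0$, a contradiction.

Hence $a_0\ge c$, and so $c\le\alpha\le C$ on $\Omega$. Since $Z>0$ on $\Omega$, we also have $R\le\operatorname{div}V$ there. Thus (5.2)–(5.4) imply
$$S_t-\operatorname{div}(\alpha\nabla S)\le2|V||\nabla S|+2\operatorname{div}V-c|V|^4\qquad\text{on }\Omega. \tag{5.5}$$

### Step 2. A lower volume bound

Take $D$ and $\mathcal N$ from Lemma 4.1. We claim that there are $\tau_1\in(0,1)$ and $K_1$, depending only on $n$ and $p$, such that for all sufficiently small $\tau_0$,
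$$\big|\{S>0,\ D\le K_1\}\big|\ge c\,e^{\mathcal N(\tau_1)}\qquad\text{at the time when }\tau=\tau_1. \tag{5.6}$$

For $\delta\in(0,1)$ and $k\ge4$, put
$$\psi=e^{-\delta D/\tau},\qquad\mathcal E=\int S_+^k\psi,\qquad U=\frac{k\nabla S}S,\qquad\xi=\nabla\log\psi.$$
When $\mathcal E>0$, put $\rho=S_+^k\psi/\mathcal E$. By Lemma 4.1(a),
$$|\xi|^2\le\frac{4\delta^2D}{\tau^2},\qquad\psi_t\le\psi\Big(\operatorname{div}\xi+\frac C\tau-\frac{\delta D}{\tau^2}\Big)\quad\text{weakly}.$$

First keep $k$ fixed. Multiply (5.5) by $kS_+^{k-1}\psi$ and integrate by parts. The derivative of $dV$ contributes a nonpositive term, which we discard. This gives
$$\begin{aligned}
\frac1{\mathcal E}\frac{d\mathcal E}{dt}\le\int\rho\Big\{&-\frac{k-1}k\alpha|U|^2-\alpha U\cdot\xi+2|V||U|-\frac{2k}SV\cdot\Big(\frac{k-1}kU+\xi\Big)\\
&-\frac{ck}S|V|^4-\xi\cdot(U+\xi)+\frac C\tau-\frac{\delta D}{\tau^2}\Big\}.
\end{aligned}$$
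By Young's inequality, the expression in braces is at most
$$-c|U+\xi|^2+C|\xi|^2+\frac{Ck^2|V|^2}{S^2}-\frac{ck|V|^4}S+\frac C\tau-\frac{\delta D}{\tau^2},$$
with constants independent of $k$ and $\delta$. The two terms containing $V$ have sum at most $Ck^3S^{-3}$. Fix $\delta=\delta(n,p)$ so small that $C|\xi|^2\le\delta D/(2\tau^2)$. Then
$$\frac1{\mathcal E}\frac{d\mathcal E}{dt}\le-c\int\frac{|\nabla\rho|^2}\rho-c\int\frac D{\tau^2}\rho+\frac C\tau+Ck^3\int S^{-3}\rho . \tag{5.7}$$

Now let $k=4(\tau_1/\tau)^\gamma$ for $\tau_0\le\tau\le\tau_1$, where $0<\gamma\le1/4$, and put
$$y=(e^{-\mathcal N}\mathcal E)^{1/k}.$$
Lemma 4.1(a),(b) and Bishop–Gromov give $\int\psi\le Ce^{\mathcal N}$. Hölder's inequality therefore gives $\int S^{-3}\rho\le Cy^{-3}$.

Wherever $y>0$, the quantity $k\frac d{dt}\log y$ is at most the right side of (5.7) plus
$$\mathcal N'(\tau)+\frac\gamma\tau\Big(\int\rho\log\rho+\mathcal N+\delta\int\frac D\tau\rho\Big).$$
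Apply Lemma 4.1(c),(d), and fix $\gamma=\gamma(n,p)$ so small that the resulting integrals are absorbed by the first two terms of (5.7). We obtain
$$\frac d{dt}y^3\le\frac C{k\tau}y^3+Ck^2\qquad\text{wherever }y>0.$$
Moreover,
$$\int_0^{\tau_1}\frac{d\tau}{k\tau}=\frac1{4\gamma},\qquad\int_0^{\tau_1}k^2\,d\tau\le32\tau_1.$$
Gronwall's inequality gives, with $C$ independent of $\tau_1$,
$$y^3|_{\tau=\tau_0}\le C\big(y^3|_{\tau=\tau_1}+\tau_1\big). \tag{5.8}$$

Fix $\tau_1$ so that $C\tau_1\le\frac12\cdot5^{-3}$. For small $\tau_0$, we have $S\ge1/4$ and $\psi\ge c$ on $B_0(x_0,\sqrt{\tau_0})$ at time $0$. By Lemma 4.1(b), $y\ge c^{1/k}/4$ at that time. The exponent $k=4(\tau_1/\tau_0)^\gamma$ tends to infinity as $\tau_0\to0$, so $y|_{\tau=\tau_0}\ge1/5$ for small $\tau_0$.

Now (5.8) gives $\int S_+^4\psi\ge ce^{\mathcal N}$ at $\tau=\tau_1$. By Lemma 4.1(a),(b) and Bishop–Gromov,
$$\int_{\{D>K_1\}}\psi\le Ce^{-\delta K_1/(2\tau_1)}e^{\mathcal N}.$$
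Choosing $K_1$ large proves (5.6).

### Step 3. Decay over a long time interval

Here we work with all values of $\alpha$. Define
$$q=\frac2m>2n,\qquad j=\frac{2n+1}3,\qquad\Gamma=G+\frac1{2mT}\le2,$$
$$\phi=\Gamma_+^q,\qquad\omega=(\alpha+\alpha^{-1})^{-j}.$$
All pointwise computations below take place on $\{\Gamma>0\}$, and now $U=\nabla\log\phi$.

Since $Z=\Gamma+Y/2-1/(2mT)$, (5.1) gives
$$\mathcal P\Gamma\le m(R-X)\Gamma+\frac Y{2T}-c_0Z^2\le m(R-X)\Gamma+\frac C{T^2}.$$
Consequently
$$\mathcal P\phi\le\Big[2(R-X)-\Big(1-\frac m2\Big)\alpha|U|^2\Big]\phi+\frac C{T^2}\Gamma_+^{q-1}.$$
By (5.2), $R\phi=\operatorname{div}(\phi V)-V\cdot\nabla\phi-Z\phi$. Using (5.3), we get
$$\begin{aligned}
\phi_t-R\phi\le{}&\operatorname{div}\big(\phi(\alpha U+V)\big)+\frac C{T^2}\Gamma_+^{q-1}\\
&-\Big[\Big(1-\frac m2\Big)\alpha|U|^2+(3-m)V\cdot U+Z+2X\Big]\phi .
\end{aligned}$$
By (2.1) and (5.2), the weight satisfies
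$$\nabla\log\omega=-\frac\beta\alpha V,\qquad\partial_t\log\omega=\beta(X-Z),\qquad\beta=mj\,\frac{\alpha-\alpha^{-1}}{\alpha+\alpha^{-1}}.$$
Note that $|\beta|\le\frac{2n+1}{3n}\le\frac56$. For a compactly supported Lipschitz cutoff $\psi\ge0$, it follows that
$$\frac d{dt}\int\phi\omega\psi\le\int\phi\omega\big[\psi_t-(\alpha U+V)\cdot\nabla\psi-\mathcal Q\psi\big]+\frac C{T^2}\int\Gamma_+^{q-1}\omega\psi, \tag{5.9}$$
where
$$\mathcal Q=\Big(1-\frac m2\Big)\alpha|U|^2+(3-m-\beta)V\cdot U+2(1-\beta)X+(1+\beta)Z .$$

Insert $Z\ge\Gamma+X/2-C/T$ and $|V|^2=\alpha X$. The resulting quadratic form in $\sqrt\alpha|U|$ and $\sqrt X$ has discriminant
$$(3-m-\beta)^2-(2-m)(5-3\beta)=\beta^2-1+m(m-1-\beta)\le-\frac{11}{36}+\frac16<0 .$$
Here we used $m\le1/2$ and $|\beta|\le5/6$. Therefore
$$\mathcal Q\ge c(\alpha|U|^2+X)+\frac\Gamma6-\frac CT . \tag{5.10}$$

Define $r$ by $r^{2j}=T^{q+1}$, so that $r^2\ge T^3\ge\tau$. Take
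$$\zeta=\Big(1-\frac D{r^2}\Big)_+,\qquad\vartheta=1+\frac tT,\qquad\psi=\zeta^{2j+2}\vartheta^{q+1}.$$
Then $|\nabla\psi|\le C\psi/(r\zeta)$. Test $-D_t\le C-\Delta D$ against $\phi\omega\zeta^{2j+1}\vartheta^{q+1}$ and integrate by parts. This gives
$$\int\phi\omega\psi_t\le C\int\phi\omega\psi\Big[\frac1{T\vartheta}+\frac1{r^2\zeta^2}+\frac{|U|+|V|/\alpha}{r\zeta}\Big].$$
Put $B=(\alpha+\alpha^{-1})/(r\zeta)^2$. After factoring out $\phi\omega\psi$, the cutoff terms in (5.9) that involve $U$ or $V$ are bounded by $C\sqrt B\,(\sqrt\alpha|U|+\sqrt X)$. By (5.10) and Young's inequality,
$$\frac d{dt}\int\phi\omega\psi\le\int\omega\psi\Big[-\frac16\Gamma_+^{q+1}+C\Big(B+\frac1{T\vartheta}\Big)\Gamma_+^q+\frac C{T^2}\Gamma_+^{q-1}\Big].$$
Since $\Gamma\le2$ and $1\le j\le q+1$,
$$CB\Gamma_+^q-\tfrac1{12}\Gamma_+^{q+1}\le C'\min\{B,B^{q+1}\}\le C'B^j.$$
The rest of the bracket is at most $C(T\vartheta)^{-q-1}$. Also $\omega\le1$ and $\omega\psi B^j\le r^{-2j}=T^{-q-1}$. Thus
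$$\frac d{dt}\int\phi\omega\psi\le CT^{-q-1}\,\big|\{D<r^2\}\big| .$$

For $\tau\ge\tau_1$, Bishop–Gromov and Lemma 4.1(a)–(c) give
$$\big|\{D<r^2\}\big|\le Cr^n\tau^{-n/2}e^{\mathcal N(\tau)}\le Cr^nT^{n/2}e^{\mathcal N(\tau_1)} .$$
Integrate from $t=-T$, where $\psi=0$, to the time when $\tau=\tau_1$. The result is
$$\int\phi\omega\psi\,\Big|_{\tau=\tau_1}\le CT^{-\epsilon}e^{\mathcal N(\tau_1)}, \tag{5.11}$$
where
$$\epsilon=q-\frac n2-\frac{n(q+1)}{2j}=\frac{(n+2)(q-2n)}{4n+2}>0 .$$

On the set in (5.6) we have $\phi\ge2^{-q}$ and $\omega\ge c$. We also have $\psi\ge c$ there, once $r^2\ge2K_1$. So (5.6) and (5.11) give $c\le CT^{-\epsilon}$. This is a contradiction for sufficiently large $T=T(n,p)$. ∎

## 6. Proof of Theorem 3

The three-dimensional Bryant soliton is a complete steady soliton with bounded positive curvature operator. Its potential has bounded gradient and linear growth, and its volume growth is quadratic; see [7] and [11, Chapter 1].

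Let $N$ be the product of $k$ copies, with base point $o$. It carries a function $f\ge0$ with
$$\mathrm{Rc}=\nabla^2f,\qquad|\nabla f|\le C,\qquad1+f\asymp1+d(o,\cdot),\qquad|B_N(o,r)|\asymp r^{2k}\quad(r\ge1).$$
Put $l=n-3k$ and $M=N\times\mathbb R^l$, with Euclidean coordinate $x$.

The Ricci flow is the pullback of this fixed metric by the flow of $-\nabla f$. Undoing the pullback turns (1.1) into
$$u_t=\Delta u^p+\operatorname{div}(u\nabla f) \tag{6.1}$$
on the fixed manifold. For each $s>0$, the function $U_s=\big(\frac mp(f+s)\big)^{-1/m}$ is a stationary solution. Since $1/m>2k+1$, both $U_1$ and $U_1^p$ are integrable on $N$.

Choose $\eta\in C_c^\infty(B_2\subset\mathbb R^l)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Put $\eta_L=\eta(x/L)$. For large $L$ and $s$, solve (6.1) with initial data
$$u_0=\eta_LU_1+(1-\eta_L)U_s .$$
A global smooth solution with $U_s\le u\le U_1$ is obtained by solving Dirichlet problems on an exhaustion. Between these two barriers the equation is locally uniformly parabolic, so interior estimates give a convergent subsequence.

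Suppose all these solutions satisfy $Z-\theta Y\le\Lambda/t$. The constants below are independent of $L$, $s$ and the parameter $\rho$ introduced later.

**The initial concentration persists for a time comparable to $L^2$.** Testing (6.1) with $\eta_L$ gives
$$\frac d{dt}\int u\eta_L=\int u^p\Delta\eta_L\ge-CL^{l-2}.$$
To justify this, insert a cutoff in $f$ and remove it using the integrability of $U_1$ and $U_1^p$. Initially $\int u\eta_L\ge cL^l$. So for $T=c_1L^2$, with $c_1>0$ small,
$$\int_{\{|x|\le2L\}}u(\cdot,T)\ge cL^l .$$
Since $u\le U_1\in L^1(N)$, at least half of this lower bound comes from a region $\{f\le C,\ |x|\le2L\}$. That region has volume at most $CL^l$. It therefore contains a point $z$ with $w(z,T)\le C$.

**The assumed inequality forces a large mass.** In the fixed frame, it gives
$$w_t\le\frac{m\Lambda}tw-(1-\theta)|\nabla w|^2+\theta R+\nabla f\cdot\nabla w .$$
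Along any curve of speed at most one, we therefore have $\frac{dw}{dt}\le m\Lambda w/t+C$. Hence $w(\cdot,2T)\le CT$ on $B(z,T)$, and
$$\int_{B(z,T)}u(\cdot,2T)\ge c\,T^{2k+l-1/m}. \tag{6.2}$$

**That much mass is not available.** We use a weighted mass estimate in the style of [14]. For $\rho\ge1$ let
$$\varphi=\exp\Big(-\frac{f+\sqrt{1+|x|^2}}\rho\Big),\qquad J(t)=\int u\varphi .$$
The numerator in the exponent is subharmonic and has bounded gradient. Hence
$$|\nabla\varphi|\le\frac{C\varphi}\rho,\qquad\Delta\varphi\le\frac{C\varphi}{\rho^2},\qquad\int\varphi\le C\rho^n.$$
By (6.1) and Hölder's inequality,
$$J'\le C\rho^{nm-2}J^p+C\rho^{-1}J\le C(\rho^{nm-2}+\rho^{-1})(1+J).$$

Fix $L$. The ball $B(z,T)$ lies in a compact set independent of $s$. Since $nm<2$, we can choose $\rho$, independently of $s$, so large that $\varphi\ge1/2$ on this compact set and
$$1+J(2T)\le2(1+J(0)).$$
Then choose $s$ so large that $\int U_s\varphi\le1$. This gives $J(0)\le CL^l$, and so
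$$\int_{B(z,T)}u(\cdot,2T)\le CT^{l/2}.$$
Comparing with (6.2), we obtain $T^{2k+l/2-1/m}\le C$ for arbitrarily large $T$. But $2k+l/2=(n+k)/2>1/m$, a contradiction. ∎
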